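\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\lle}{\preccurlyeq}

\begin{document}

\title[Dihedral Maass forms in shrinking balls]
{Mass equidistribution of dihedral Maass forms in shrinking balls beyond the Lindel\"of exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

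\begin{abstract}
We study the mass of a dihedral Maass newform $g$ in balls of radius $t_g^{-\delta}$, where $t_g$ is the spectral parameter. We prove unconditionally that equidistribution holds in every ball when $\delta<1/3$. This is the range given by the generalised Lindel\"of hypothesis, and the previous unconditional range was $\delta<1/12$. We then go past this exponent: outside a set of forms that is smaller than the whole family by a power, equidistribution holds simultaneously in all balls when $\delta<2/5$. The centres range over any fixed compact set.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a Laplace eigenfunction is how small a ball can be and still receive its share of the mass. On arithmetic surfaces this question is one of the main motivations for uniform bounds on $L$-functions. Let $g$ be an $L^2$-normalised Hecke--Maass newform on $X=\Gamma_0(q)\backslash\mathbb H$ with spectral parameter $t_g$. For the hyperbolic ball $B_R(w)\subset\mathbb H$, put
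\[
\mathcal E_g(w,R)=\frac1{\vol(B_R)}\int_{B_R(w)}|g(z)|^2\,d\mu(z)-\frac1{\vol(X)}.
\]
For fixed $R$, Lindenstrauss \cite{Lin} and Soundararajan \cite{Sou} proved that $\mathcal E_g(w,R)\to0$, as conjectured by Rudnick--Sarnak \cite{RS}. One expects
\begin{equation}\label{que}
\mathcal E_g(w,R)\to0\qquad(R\ge t_g^{-\delta})
\end{equation}
for every $\delta<1$.

For $q=1$, Luo--Sarnak \cite{LS} obtained \eqref{que} with a small $\delta>0$ along a subsequence of density one. Young \cite[Proposition 1.5]{You} showed that the generalised Lindel\"of hypothesis gives $\delta<1/3$. For Eisenstein series he reached $\delta<1/9$ unconditionally, and Humphries \cite{Hum} extended this to $\delta<1/6$. For dihedral forms, Humphries--Khan \cite{HK} allowed any $\delta<1$, but only for almost every centre $w$.

For dihedral forms and every centre, Xu \cite{Xu} proved \eqref{que} with $\delta<1/12$. This was an application of the case $\vartheta=3/4$, established in the same paper, of the uniform bound
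\begin{equation}\label{sub}
L\left(\tfrac12,f\times g\right)\ll(t_f+t_g)^{\vartheta+\varepsilon}.
\end{equation}
Wang \cite{Wang} has since announced $\vartheta=2/3$ in level one when $t_f\asymp t_g\asymp|t_f-t_g|$. The argument of Young and Xu turns \eqref{sub} into the range $\delta<(1-\vartheta)/3$. Thus a Weyl bound would give $1/9$, and no bound of the form \eqref{sub} gives more than $1/3$. As noted in \cite[p.~965]{You} and \cite[\S1.1]{HK}, to go further one must detect cancellation between the terms of a spectral sum.

We work with the same family as \cite{HK} and \cite{Xu}. Fix a squarefree $q>1$ with $q\equiv1\pmod4$, and let $\psi$ be the primitive quadratic character modulo $q$. Let $\mathcal D(q)$ be the set of $L^2$-normalised newforms of level $q$ and nebentypus $\psi$, with $t_g>0$, that come from Hecke characters of $\mathbb Q(\sqrt q)$. There are $\asymp T$ of them with $t_g\le T$. Fix a compact set $\Omega\subset\mathbb H$.

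\begin{theorem}\label{thm:main}
Let $1/3\le\delta<2/5$ and $\varepsilon>0$. There is $c>0$ such that all but $O(T^{5\delta/2+\varepsilon})$ of the forms $g\in\mathcal D(q)$ with $t_g\le T$ satisfy
\[
\sup_{w\in\Omega}\ \sup_{t_g^{-\delta}\le R\le1}|\mathcal E_g(w,R)|\ll t_g^{-c}.
\]
\end{theorem}

Below the exponent $1/3$ there are no exceptions.

\begin{theorem}\label{thm:all}
For every $g\in\mathcal D(q)$, $w\in\Omega$ and $t_g^{-1/3}\le R\le1$, we have
\[
\mathcal E_g(w,R)\ll t_g^{-1/6+\varepsilon}R^{-1/2}.
\]
In particular, \eqref{que} holds on $\mathcal D(q)$ for every $\delta<1/3$.
\end{theorem}

The order of the quantifiers in Theorem \ref{thm:main} matters: one exceptional set serves for all balls. The expected mean square of $\mathcal E_g(w,R)$ is $(Rt_g)^{-1}$, and there are $R^{-2}$ essentially different balls. So even an optimal variance bound over the family, followed by a union bound, stops at $\delta=1/3$. We do not prove \eqref{que} for every form when $\delta\ge1/3$, and the conjectured range $\delta<1$ remains open.

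Huang \cite{Hua} improved the Iwaniec--Sarnak sup-norm exponent $5/12$ \cite{IS} to $3/8$ for dihedral forms. Theorem \ref{thm:main} gives more for almost all of them.

\begin{corollary}\label{cor:sup}
For small $\varepsilon>0$, all but $O(T^{1-\varepsilon})$ of the forms $g\in\mathcal D(q)$ with $t_g\le T$ satisfy $\sup_\Omega|g|\ll t_g^{3/10+\varepsilon}$.
\end{corollary}

We use no pointwise subconvexity bound. The identity in \S\ref{sec:red} is a form of Shimizu's theta lift \cite{Shi}, which also underlies Watson's formula \cite{Wat}. Bounding periods by thickening a translated curve is in the spirit of Reznikov \cite{Rez}, Venkatesh \cite{Ven} and Reznikov--Su \cite{RSu}. Proposition \ref{prop:ms} is a closed geodesic analogue of a spectral mean square bound of Jutila--Motohashi \cite{JM}. We count Hecke returns as in \cite{IS}, and we treat large values by the Hal\'asz--Montgomery method \cite{Mon}. The main new steps are Propositions \ref{prop:gram} and \ref{prop:crowd}.

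\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Write $\nu=2t_g\asymp T$ and $M=1/R$. We first obtain an expansion of the shape
\[
\mathcal E_g(w,R)\approx T^{-1/2}\sum_{t_\phi\le M}a_\phi(w)\beta_\phi(\nu).
\]
Here $a_\phi(w)$ does not depend on $g$, and $\beta_\phi(\nu)$ is a normalised Fourier coefficient of $\phi$ along a closed geodesic. The square $|\beta_\phi(\nu)|^2$ plays the role of the $L$-value in \eqref{sub}, but we keep the phase of $\beta_\phi(\nu)$. For $M\ge T^{1/3}$ the two vectors have norms at most about $M^{1/2}$ and $M$. Hence $\mathcal E_g$ is at most about $D^{-1/2}$, where $D=T/M^3$. Theorem \ref{thm:all} follows from these two norm bounds.

If $D<1$ and equidistribution fails at $w$, then $a(w)$ and $\beta(\nu)$ have correlation at least about $D^{1/2}$. We represent $\beta(\nu)$ by a Poincar\'e series $\cP_\nu$ supported on a thin tube. Counting the crossings of two tubes gives $\langle\cP_\nu,\cP_\mu\rangle\ll D$ for $\nu\ne\mu$, which just fails to be useful in the Hal\'asz--Montgomery inequality. However, a crossing with integer invariant $n$ carries a phase close to $2\sqrt{\nu\mu/n}$. Summing over $n$ saves a power for any set of frequencies that is not concentrated in a few short intervals.

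Frequencies in one short interval share a tube. They are controlled by Bessel's inequality, except where the tube overlaps itself many times. That part is small, and we handle it by averaging over $w$. In the end each of the $M^2$ balls excludes about $M^{1/2}$ frequencies on average. The total $M^{5/2}$ is less than $T$ when $M<T^{2/5}$.

\medskip
\noindent\textbf{Notation.} The number $\varepsilon>0$ is arbitrarily small, $A$ is large, and both may change from line to line. Implied constants may depend on $q$, $\Omega$, $\delta$, $\varepsilon$ and a small fixed $\eta>0$. We write $A_1\lle A_2$ for $A_1\ll T^\varepsilon A_2$.

\section{Background}

\subsection{Dihedral forms}
Let $K=\mathbb Q(\sqrt q)\subset\mathbb R$, with ring of integers $\mathcal O$ and conjugation $\alpha\mapsto\alpha'$. Write the group of units of norm one as $U=\pm\epsilon_0^{\mathbb Z}$ with $\epsilon_0>1$, and put $\ell=2\log\epsilon_0$. The letters $\fb,\fc$ run over fixed integral representatives of the narrow class group.

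A form $g\in\mathcal D(q)$ comes from a unitary character $\xi$ of the group of fractional ideals with $\xi((\alpha))=\sgn(\Nm\alpha)^\kappa|\alpha/\alpha'|^{it_g}$, where $\kappa\in\{0,1\}$; see \cite[Appendix A]{HK}. So $\nu=2t_g$ lies in $(2\pi/\ell)\mathbb Z$, and each $\nu$ comes from $O(1)$ forms. We have
\[
g(z)=\rho_g\sum_{n\ne0}\lambda_g(n)\sqrt y\,K_{it_g}(2\pi|n|y)e(nx),\qquad
\lambda_g(n)=\sgn(n)^\kappa\sum_{\Nm\mathfrak a=|n|}\xi(\mathfrak a),
\]
with $|\rho_g|^2\ll t_g^\varepsilon e^{\pi t_g}$ by \cite{HL}. The map $(\fc,\alpha)\mapsto(\alpha\fc^{-1},\sgn\Nm\alpha)$, for nonzero $\alpha\in\fc/U$, is a bijection onto pairs consisting of a nonzero integral ideal and a sign. Therefore
\begin{equation}\label{lam}
\lambda_g(n)=\sum_\fc\bar\xi(\fc)\sum_{\substack{\alpha\in\fc/U\\ \Nm\alpha=n\Nm\fc}}|\alpha/\alpha'|^{it_g}.
\end{equation}

\subsection{Spectral decomposition}
Let $G=\mathrm{PSL}_2(\mathbb R)$. We denote by $n(b)$, $a(s)$ and $\bar n(u)$ the maps $x\mapsto x+b$, $x\mapsto e^sx$ and $x\mapsto x/(1+ux)$. For a lattice $\Gamma\subset G$, the symbol $\int d\phi$ means a sum over an orthonormal basis of nonconstant square-integrable eigenfunctions on $\Gamma\backslash\mathbb H$, together with the usual integral over the Eisenstein series $E_{\mathfrak a}(\cdot,\frac12+it)$, $t\ge0$. We write $t=t_\phi$.

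Let $V_t$ be the space of smooth vectors in the line model of the principal series, with action
\[
(\sigma v)(x)=|(\sigma^{-1})'(x)|^{1/2+it}v(\sigma^{-1}x)
\]
and spherical unit vector $v_0=(1+x^2)^{-1/2-it}$. For real $t$ the norm is given by $\|v\|^2=\pi^{-1}\int|v|^2$. For the finitely many exceptional $t$, it is a constant times $\int|\hat v(y)|^2|y|^\theta dy$ with $|\theta|<1$. Each $\phi$ determines an equivariant map $v\mapsto\phi_v$ from $V_t$ to $C^\infty(\Gamma\backslash G)$ such that $\phi_{v_0}(\sigma)=\phi(\sigma i)$.

A \emph{wave packet} is a function $\Psi_v=\int c_\phi\phi_v\,d\phi$, where $c_\phi$ is square-integrable and supported on bounded $t$, and $v$ may depend on $t$. By the spectral decomposition of $L^2(\Gamma\backslash G)$, if $\|v\|\ll1$ then
\begin{equation}\label{bessel}
\|\Psi_v\|^2\ll\int|c_\phi|^2d\phi,\qquad \int|\langle\phi_v,\cP\rangle|^2d\phi\ll\|\cP\|^2
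\end{equation}
for every bounded $\cP$ of compact support on $\Gamma\backslash G$.

\subsection{Quaternion orders}
For each $\fb$, set
\[
\cR=\{[\alpha,\beta]:\alpha\in\mathcal O,\ \beta\in\fb\},\qquad
[\alpha,\beta]=\begin{pmatrix}\alpha&\beta/\sqrt{\Nm\fb}\\ \beta'/\sqrt{\Nm\fb}&\alpha'\end{pmatrix}.
\]
This is an order in an indefinite quaternion algebra $B$ containing $K$. Its norm form $\Nm\alpha-\Nm\beta/\Nm\fb$ is a sum of two binary forms of discriminant $q$. So $\cR$ has squarefree reduced discriminant $q$ and is an Eichler order. By strong approximation it has a unit of norm $-1$, and $\fc\cR=b_\fc\cR$ for some $b_\fc\in B$ with $\det b_\fc=\Nm\fc$; see \cite[Chapters 23 and 28]{Voi}.

Let $\cR(h)$ be the set of elements of determinant $h$, and put $\Gamma_\fb=\cR(1)/\{\pm1\}$. The diagonal subgroup of $\Gamma_\fb$ is $\Gamma_*=\langle a(\ell)\rangle$. For $h\ne0$ put
\[
\cT_h\phi(z)=|h|^{-1/2}\sum_{\gamma\in\cR(1)\backslash\cR(h)}\phi(\gamma z),
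\]
where matrices of negative determinant act through $\bar z$.

We choose each $\phi$ inside an automorphic representation $\pi$. By the Jacquet--Langlands correspondence, $\pi$ has the Hecke eigenvalues $\lambda_\pi(h)$ of a newform of level $q_1\mid q$ and trivial character, or of the Eisenstein series of level $q_1=1$. Here $\lambda_\pi(-1)$ is the parity. Each $\pi$ contains $O(1)$ of the $\phi$. Let $W_d$ denote the Atkin--Lehner involutions.

\begin{lemma}\label{lem:hecke}
We have $\cT_h\phi=\sum_{d\mid(h,q/q_1)}d^{1/2}\lambda_\pi(h/d)W_d\phi$.
\end{lemma}

\begin{proof}
By multiplicativity it suffices to compute $\sum_k\cT_{p^k}Z^k$ for $p\mid q$. Put $W=W_p$ and $\lambda=\lambda_\pi(p)$. If $B_p$ is a division algebra, the series is $(1-p^{-1/2}WZ)^{-1}=(1-\lambda Z)^{-1}$.

Otherwise $\cR_p$ is an Iwahori order. For $k\ge1$, its elements of determinant in $p^k\mathbb Z_p^\times$ that lie outside the radical form the double cosets of $\mathrm{diag}(1,p^k)$ and $\mathrm{diag}(p^k,1)$. With $U_p$ the usual normalised operator, the series is therefore
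\[
(1-p^{-1/2}WZ)^{-1}\left((1-U_pZ)^{-1}+(1-WU_pWZ)^{-1}-1\right).
\]
If $p\mid q_1$, then $U_p=-p^{-1/2}W=\lambda$, and we get $(1-\lambda Z)^{-1}$. If $p\nmid q_1$, then on the oldforms $U_p^2-\lambda U_p+1=0$ and $U_p+WU_pW=\lambda+(p^{1/2}-p^{-1/2})W$. We get $(1+p^{1/2}WZ)/(1-\lambda Z+Z^2)$.
\end{proof}

\subsection{The formulas of Waldspurger and Hecke}
Define
\[
P(\phi)=\sum_\fc\int_0^\ell\phi\big(b_\fc^{-1}(ie^r)\big)\,dr,\qquad
p_\nu(\phi)=\int_0^\ell\phi(ie^s)e^{-i\nu s}ds,
\]
and $\cL(\pi)=|L(\frac12,\pi)|^2+|L(\frac12,\pi\times\psi)|^2$.

The stabiliser in $G$ of the lattice $\{(\alpha,\alpha'):\alpha\in\fc\}$ is a conjugate of $\mathrm{PSL}_2(\mathbb Z)$ with diagonal subgroup $\Gamma_*$. Let $E_\fc$ be its Eisenstein series. Unfolding gives Hecke's formula
\begin{equation}\label{hecke}
\sum_\fc\xi^2(\fc)\,p_\nu(E_\fc(\cdot,s))
=q^{s/2}\frac{\Gamma(\frac{s+i\nu}2)\Gamma(\frac{s-i\nu}2)}{\Gamma(s)}\frac{L(s,\xi^2)}{\zeta(2s)},
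\end{equation}
which also holds for $\xi=1$ and $\nu=0$.

\begin{lemma}\label{lem:wald}
For $d\mid q$ we have $|P(W_d\phi)|^2\ll(1+|t|)^{-1+\varepsilon}\cL(\pi)$.
\end{lemma}

\begin{proof}
Up to a constant, $P$ is the adelic period over the torus $K^\times/\mathbb Q^\times$ with trivial character. For cuspidal $\pi$ and $\phi_1=W_d\phi$, Waldspurger's formula \cite[Proposition 7]{Wal} states that $|P(\phi_1)|^2$ is a constant independent of $\pi$ times
\[
\frac{L^q(\frac12,\pi)L^q(\frac12,\pi\times\psi)}{L^q(1,\mathrm{ad}\,\pi)}
\int_{\prod_{v\mid q\infty}K_v^\times/\mathbb Q_v^\times}\langle\pi(x)\phi_1,\phi_1\rangle\,dx,
\]
where $L^q$ omits the Euler factors at $q$. At $p\mid q$ the torus is compact and contributes $O(1)$. The real place contributes at most a constant times $|\int_{\mathbb R}P_{-1/2+it}(\cosh r)\,dr|\ll(1+|t|)^{-1}$. The denominator is bounded below by \cite{HL}.

If $\phi$ is an Eisenstein series, then $\phi_1$ is a combination, with bounded coefficients, of the Eisenstein series of the maximal orders containing $\cR$. All these orders contain $\mathcal O$. So we may apply \eqref{hecke} with $\xi=1$, and use $1/\zeta(1+2it)\ll\log(2+|t|)$.
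\end{proof}

\section{Analytic preliminaries}

\subsection{Fourier coefficients along a closed geodesic}
Let $\Gamma$ be any lattice with diagonal subgroup $\Gamma_*$, and let $\nu\in(2\pi/\ell)\mathbb Z$ with $\nu\ge2$. The functional
\[
\Lambda_\nu(v)=\int_0^\ell\phi_v(a(s))e^{-i\nu s}ds
\]
satisfies $\Lambda_\nu(a(s)v)=e^{i\nu s}\Lambda_\nu(v)$. Since $|\operatorname{Im}t|<1/2$, no nonzero distribution supported on $\{0,\infty\}$ has this property. Hence there are numbers $\beta^\pm_\phi(\nu)$ with
\begin{equation}\label{beta}
\Lambda_\nu(v)=\nu^{-it}\sum_\pm\beta_\phi^\pm(\nu)\int_0^\infty v(\pm x)x^{-1/2+it+i\nu}dx.
\end{equation}
Put $\beta_\phi=\beta_\phi^++\beta_\phi^-$. Taking $v=v_0$ gives
\begin{equation}\label{pnu}
p_\nu(\phi)=\beta_\phi(\nu)\frac{\Gamma(\frac14+\frac{i(t+\nu)}2)\Gamma(\frac14+\frac{i(t-\nu)}2)}{2\nu^{it}\,\Gamma(\frac12+it)}
=\frac{\pi2^{1/2-it}e^{-\pi\nu/2}}{\nu^{1/2}\,\Gamma(\frac12+it)}\beta_\phi(\nu)\mathcal G(t,\nu),
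\end{equation}
say. By Stirling's formula, $\mathcal G(t,\nu)\ll(\nu+|t|)^A$ always, and
\begin{equation}\label{stir}
\mathcal G(t,\nu)=1+O(\nu^{-1}+|t|^3\nu^{-2})\qquad(|t|\le\nu^{1/2}).
\end{equation}
The terms of size $t^2/\nu$ from the two gamma factors cancel.

We also record the crude bound
\begin{equation}\label{crude}
\int_{|t|\le Y}|\beta^\pm_\phi(\nu)|^2d\phi\ll(\nu Y)^A\qquad(Y\ge2).
\end{equation}
To see it, take $v=|x|^{1/2-it-i\nu}$ times a bump function on $\pm(1,2)$, apply the Sobolev inequality to wave packets $\Psi_v$ along the closed geodesic, and dualise.

Replacing $\phi(z)$ by $\phi(-\bar z)$ interchanges $\beta^+$ and $\beta^-$. It conjugates $\Gamma$ by $\mathrm{diag}(-1,1)$, which preserves $\cR$. We may therefore restrict the arguments below to $\beta^+$.

\subsection{Exponential sums}
We need the following case of \cite[Theorem 2.9]{GK}.

\begin{lemma}\label{lem:vdc}
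Let $f$ be real and smooth on an interval $I\subset(N,2N]$, with $|f^{(j)}|\asymp ZN^{-j}$ for $1\le j\le4$. Then $\sum_{n\in I}e^{if(n)}\ll Z^{1/14}N^{5/7}+N/Z$.
\end{lemma}

\subsection{Hecke returns}
In the next lemma $\cR$ may also be the standard Eichler order of level $q_1\mid q$ in $M_2(\mathbb Z)$.

\begin{lemma}\label{lem:amp}
Let $Y\ge2$, $\sigma\in G$, and let $\cJ\subset G$ be compact. Let $v$ and $v_1,\dots,v_8$ be vectors of norm $O(1)$. Suppose that all wave packets supported on $1\le t\le Y$ satisfy
\begin{equation}\label{sob}
|\Psi_v(\sigma)|^2\ll Y^2\sum_j\int_\cJ|\Psi_{v_j}|^2.
\end{equation}
Then
\[
\int_{1\le t\le Y}\cL(\pi)|\phi_v(\sigma)|^2d\phi\ll Y^{2+\varepsilon}
\sum_{\substack{\gamma\in\cR,\ \gamma\cJ\cap\cJ\ne\emptyset\\1\le\det\gamma\le Y^{2+\varepsilon}}}\frac1{\det\gamma}.
\]
\end{lemma}

\begin{proof}
Apply the approximate functional equation \cite[Theorem 5.3]{IK}, separate variables by Mellin inversion, and extract the part of the summation variable dividing $q^\infty$. This bounds $\cL(\pi)$ by $Y^\varepsilon$ times an average, independent of $\pi$, of expressions $|\sum_m\alpha_m\lambda_\pi(m)|^2$. Here $m\le Y^{1+\varepsilon}$, $(m,q)=1$ and $|\alpha_m|\le m^{-1/2}$.

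Put $\mathcal A=\sum\alpha_m\cT_m$. By duality and \eqref{sob}, it suffices to bound the squared norm of $\Psi\mapsto(\mathcal A\Psi)|_\cJ$ from $L^2(\Gamma\backslash G)$ to $L^2(\cJ)$. We have $\mathcal A\mathcal A^*=\sum c_n\cT_n$ with $c_n\ll Y^\varepsilon n^{-1/2}$ and $n\le Y^{2+\varepsilon}$. So the adjoint map sends $f\in L^2(\cJ)$ to a function of squared norm at most
\[
\sum_n|c_n|n^{-1/2}\sum_{\gamma\in\cR(n)}\int_G|f(\gamma\sigma_1)f(\sigma_1)|\,d\sigma_1.
\]
Each integral is at most $\|f\|^2$, and vanishes unless $\gamma\cJ$ meets $\cJ$.
\end{proof}

\section{Reduction of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:red}

For $\phi$ on $\Gamma_\fb\backslash\mathbb H$, define
\[
f_\pi(z)=\sum_{h\ne0}\lambda_\pi(h)\sqrt yK_{it}(2\pi|h|y)e(hx),\qquad
a_\phi(z)=\frac{2^{-it}}{\Gamma(\frac12+it)}\sum_{d\mid q/q_1}\overline{P(W_d\phi)}f_\pi(dz).
\]
These are Laplace eigenfunctions on $\mathbb H$, and they do not depend on $g$. Write $|g(z)|^2=\sum_hc_h(y)e(hx)$.

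\begin{lemma}\label{lem:theta}
There is a constant $C_g\ll t_g^\varepsilon$ such that
\[
|g(z)|^2=c_0(y)+C_g\nu^{-1/2}\sum_\fb\xi(\fb)\int a_\phi(z)\beta_\phi(\nu)\mathcal G(t,\nu)\,d\phi.
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the Frobenius norm. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $abcd\ne0$, changing variables to $s-r$ and $s+r$ gives
\[
\iint_{\mathbb R^2}e^{-\pi y\|a(-r)\gamma a(s)\|^2}e^{-i\nu s}dr\,ds
=2\left|\frac{ac}{bd}\right|^{it_g}K_{it_g}(2\pi|ad|y)K_{it_g}(2\pi|bc|y).
\]
Insert \eqref{lam} into $c_h(y)$, using the representatives $\fc$ for $g$ and $\fc\fb$ for $\bar g$. Left and right multiplication by powers of $\epsilon_0$ act on $[\alpha,\beta]$ through a subgroup of index $8$ in $U\times U$. Hence, for $h\ne0$,
\[
c_h(y)=\frac{|\rho_g|^2y}{16}\sum_\fb\xi(\fb)\sum_\fc\int_0^\ell\!\!\int_0^\ell
\sum_{\substack{\gamma\in\fc\cR\\\det\gamma=h\Nm\fc}}e^{-\pi y\|a(-r)\gamma a(s)\|^2/\Nm\fc}e^{-i\nu s}dr\,ds.
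\]
We have added the terms with $\alpha=0$ or $\beta=0$. Their sums depend only on $s+r$ or on $s-r$, so they integrate to zero because $\nu\ne0$.

Since $\fc\cR=b_\fc\cR$, the inner sum is
\[
\sum_{\gamma\in\cR(h)}\exp\big(-2\pi|h|y\cosh d(z_1,\gamma z_2)\big),\qquad z_1=b_\fc^{-1}(ie^r),\quad z_2=ie^s.
\]
The Selberg transform of $\exp(-2\pi|h|y\cosh d)$ is $2(|h|y)^{-1/2}K_{it}(2\pi|h|y)$. Expanding spectrally in $z_2$, and noting that $p_\nu$ kills constants, we obtain
\[
c_h(y)=\frac{|\rho_g|^2}4\sum_\fb\xi(\fb)\int\overline{P(\cT_h\phi)}\,p_\nu(\phi)\sqrt yK_{it}(2\pi|h|y)\,d\phi.
\]
The Bessel function decays exponentially in $|h|+|t|$, so we may sum over $h$. Lemma \ref{lem:hecke} and \eqref{pnu} give the result with $C_g=2^{-3/2}\pi|\rho_g|^2e^{-\pi t_g}$.
\end{proof}

\begin{lemma}\label{lem:a}
For $z$ in a fixed compact set and $Y\ge2$, we have
\begin{equation}\label{a1}
\int_{|t|\le Y}|a_\phi(z)|^2d\phi\ll Y^{1+\varepsilon}.
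\end{equation}
If $\mathcal Z$ is a $1/M_1$-separated subset of that compact set and $Y\le M_1$, then for any coefficients $c_\phi$,
\begin{equation}\label{a2}
\sum_{z\in\mathcal Z}\left|\int_{Y/2<t\le Y}c_\phi a_\phi(z)\,d\phi\right|^2
\ll M_1^2Y^{-1+\varepsilon}\int_{Y/2<t\le Y}\cL(\pi)|c_\phi|^2d\phi.
\end{equation}
\end{lemma}

\begin{proof}
For $|t|\le1$ we have $a_\phi(z)\ll1$. For $t>1$, the function $f_\pi/\Gamma(\frac12+it)$ is $O(t^\varepsilon)$ times an $L^2$-normalised newform \cite{Iwa}, or $O(t^\varepsilon)$ times
\[
E(z,\tfrac12+it)-\int_0^1E(z+x,\tfrac12+it)\,dx.
\]
By Lemma \ref{lem:wald} and the triangle inequality, we may thus work on $\Gamma_0(q_1)\backslash\mathbb H$ at the points $dz+x$. We use the local estimate
\[
|\Psi(z)|^2\ll L^2\int_{B_{1/L}(z)}\left(|\Psi|^2+L^{-4}|\Delta\Psi|^2\right)d\mu\qquad(L\ge1).
\]
Taking $L=M_1$ and summing over $\mathcal Z$ proves \eqref{a2}.

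Taking $L=Y$ gives \eqref{sob} for $v=v_0$, with $\cJ$ the preimage of $B_{1/Y}(z)$ in $G$. The integral matrices with $1\le\det\gamma\le N$ and $d(\gamma z,z)\le2/Y$ have entries $O(N^{1/2})$ and lie within $O(N^{1/2}/Y)$ of a two-dimensional subspace. There are $O(N(1+N/Y^2))$ of them. So the right side in Lemma \ref{lem:amp} is $O(Y^{2+\varepsilon})$, and \eqref{a1} follows by dyadic summation.
\end{proof}

From now on $T$ is large and $T/2\le t_g\le T$, so that $\nu$ belongs to
\[
\mathcal N=[T,2T]\cap(2\pi/\ell)\mathbb Z.
\]
The next result is proved in \S\ref{sec:tubes}, independently of the present section.

\begin{proposition}\label{prop:ms}
For a fixed lattice $\Gamma$ with diagonal subgroup $\Gamma_*$, $\nu\in\mathcal N$ and $T^{1/3}\le M\le T^{2/5}$, we have
$\int_{|t|\le M}|\beta_\phi^\pm(\nu)|^2d\phi\ll M^2$.
\end{proposition}

\begin{proposition}\label{prop:red}
Let $k$ be a radial probability density on $\mathbb H$, supported in radius $3$, whose Selberg transform satisfies $\hat k(t)\ll_A(1+R_0|t|)^{-A}$ for all $A$. Suppose $\max(T^{1/3},T^\eta/R_0)\le M_1\le T^{2/5}$. Then, for $z$ in a fixed compact set,
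\[
(k*|g|^2)(z)-\frac1{\vol(X)}\lle T^{-1/2}\sum_\fb\sum_\pm\left|\int_{|t|\le M_1}\hat k(t)a_\phi(z)\beta^\pm_\phi(\nu)\,d\phi\right|+M_1T^{-1/2}.
\]
\end{proposition}

\begin{proof}
Convolve Lemma \ref{lem:theta} with $k$. This multiplies $a_\phi$ by $\hat k(t)$. The range $|t|>M_1$ is negligible by \eqref{crude} and \eqref{a1}. By \eqref{stir}, \eqref{a1} and Proposition \ref{prop:ms}, replacing $\mathcal G$ by $1$ costs $\lle M_1^{3/2}T^{-13/10}$, which is acceptable.

It remains to treat $c_0$. Rankin--Selberg unfolding gives
\begin{align*}
I(s)&:=\int_0^\infty c_0(y)y^{s-2}dy=\int_X|g|^2E_\infty(\cdot,s)\,d\mu\\
&=\frac{|\rho_g|^2}{4\pi^s}\,\frac{\Gamma(\frac s2)^2\Gamma(\frac{s+i\nu}2)\Gamma(\frac{s-i\nu}2)}{\Gamma(s)}\,
\frac{\zeta_K(s)L(s,\xi^2)}{\zeta(2s)\prod_{p\mid q}(1+p^{-s})}.
\end{align*}
We invert the Mellin transform and move past the pole at $s=1$, getting
\[
(k*c_0)(z)=\frac1{\vol(X)}+\frac1{2\pi}\int_{\mathbb R}\hat k(t)I(\tfrac12+it)y^{1/2-it}dt.
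\]
Again $|t|>M_1$ is negligible. By Stirling's formula, the rest of the integral is
\[
\lle T^{-1/2}\left(\int_{|t|\le M_1}\frac{|\zeta_K(\frac12+it)|^2}{1+|t|}dt\right)^{1/2}
\left(\int_{|t|\le M_1}\left|\frac{L(\frac12+it,\xi^2)}{\zeta(1+2it)}\right|^2dt\right)^{1/2}.
\]
The first integral is $\lle1$ by the classical fourth moment bounds for $\zeta(s)$ and $L(s,\psi)$. The second is $\ll M_1^2$ by \eqref{hecke}, \eqref{pnu} and Proposition \ref{prop:ms} applied to the $E_\fc$.
\end{proof}

\section{The terms related to $\beta_\phi(\nu)$}\label{sec:tubes}

In this section and the next we assume
\begin{equation}\label{par}
T^{1/3}\le M\le T^{2/5},\qquad D=T/M^3,\qquad\text{so that}\quad M^{-1/2}\le D\le1.
\end{equation}

\subsection{Poincar\'e series on thin tubes}
Almost every $\sigma\in G$ can be written as the map $X_0\mapsto x+yX_0/(1+uX_0)$ with $y>0$. When $x>0$ we put $Q=x/y$. In the coordinates $(x,Q,u)$, Haar measure is $dx\,dQ\,du/x$. Left multiplication by $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ acts by
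\begin{equation}\label{act}
(x,Q,u)\mapsto\left(\gamma x,\ Qr_\gamma(x),\ u+\frac{cx}{Q(cx+d)}\right),\qquad r_\gamma(x)=\frac{(ax+b)(cx+d)}x.
\end{equation}

Fix a smooth even $\omega\ge0$ supported on $[-\frac1{10},\frac1{10}]$ with $\int\omega=1$. For $\nu\in\mathcal N$ define
\[
F_\nu(\sigma)=\nu^{-1/2}M^{3/2}x^{i\nu}\,\omega\big(M(Q/\nu-1)\big)\,\omega(M^2u)\mathbf 1_{x>0},\qquad
\cP_\nu(\sigma)=\sum_{\gamma\in\Gamma_*\backslash\Gamma}F_\nu(\gamma\sigma).
\]
The $F_\nu$ are orthogonal in $L^2(\Gamma_*\backslash G)$ and have norm $\asymp1$. From now on
\[
v(X_0)=M^{-1/2}e^{-iX_0}\omega(X_0/M),
\]
which has norm $O(1)$ in every $V_t$ that occurs.

\begin{lemma}\label{lem:pair}
There is a fixed function $\mathcal W$, with $\frac12\le|\mathcal W(\tau)|\le2$ for $|\tau|\le1$, such that
\[
\langle\phi_v,\cP_\nu\rangle=M^{-1}\beta^+_\phi(\nu)\left(\mathcal W(t/M)+O(M^2/T)\right)\qquad(|t|\le M).
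\]
\end{lemma}

\begin{proof}
Let $\sigma$ have coordinates $(1,Q,u)$. Unfolding gives
\[
\langle\phi_v,\cP_\nu\rangle=\nu^{-1/2}M^{3/2}\iint\omega\big(M(Q/\nu-1)\big)\omega(M^2u)\Lambda_\nu(\sigma v)\,dQ\,du.
\]
The vector $\sigma v$ is supported near $1$. So \eqref{beta} gives
\[
\Lambda_\nu(\sigma v)=\beta_\phi^+(\nu)Q^{-1/2}(Q/\nu)^{it}\int v(X_0)(1+uX_0)^{-1+2it}\sigma(X_0)^{-1/2+it+i\nu}dX_0.
\]
Substitute $X_0=MX_1$, $Q=\nu(1+X_2/M)$ and $u=X_3/M^2$. Since $1/M\le M^2/T$, we have $\sigma(X_0)^{-1/2+it}=1+O(M^2/T)$ and
\[
\nu\log\sigma(X_0)-X_0=-X_1X_2-X_1^2X_3+O(M^2/T).
\]
The formula follows with
\[
\mathcal W(\tau)=\iiint e^{i\tau(X_2+2X_1X_3)-iX_1X_2-iX_1^2X_3}\prod_{j=1}^3\omega(X_j)\,dX_j.
\]
For $|\tau|\le1$ the exponent has modulus less than $1/7$, so $|\mathcal W(\tau)-1|\le1/2$.
\end{proof}

\subsection{Crossings of two tubes}
Let $\gamma\in\Gamma$. If $abcd=0$, then by discreteness $\gamma$ lies in $\Gamma_*$ or interchanges $0$ and $\infty$. In the second case it sends positive numbers to negative ones. By \eqref{act} it follows that
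\begin{equation}\label{gram}
\langle\cP_\nu,\cP_\mu\rangle=\langle F_\nu,F_\mu\rangle+\sum_\gamma I_\gamma(\nu,\mu),
\end{equation}
where $\gamma$ runs over the double cosets in $\Gamma_*\backslash\Gamma/\Gamma_*$ with $abcd\ne0$, and
\begin{multline}\label{Ig}
I_\gamma(\nu,\mu)=\frac M{\sqrt{\nu\mu}}\iint x^{i\nu}(\gamma x)^{-i\mu}\,
\omega\Big(M\Big(\frac Q\nu-1\Big)\Big)\,\omega\Big(M\Big(\frac{Qr_\gamma(x)}\mu-1\Big)\Big)\\
\times(\omega*\omega)\Big(\frac{M^2cx}{Q(cx+d)}\Big)\,dQ\,\frac{dx}x.
\end{multline}

The number $n=-bc$ depends only on the double coset. There are $O(N)$ double cosets with $|n|\le N$, for $N\ge1$. Indeed, the imaginary axis and its image under $\gamma$ are at distance at most $\log N+O(1)$, so the double coset has a representative with $d(i,\gamma i)\le\log N+O(1)$. Let $n_0$ be a large constant.

\begin{lemma}\label{lem:cross}
Let $r_0\in[\frac12,2]$. Let $m_\gamma$ be the measure, with respect to $dx/x$, of the set of $x>0$ with
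\[
r_\gamma(x)=r_0+O(1/M),\qquad \frac{cx}{cx+d}\ll\frac T{M^2}.
\]
Then $m_\gamma\ll M^{-1/2}$ if $|n|\le n_0$, and $m_\gamma\ll1/(M\sqrt n)$ if $n_0<n\ll T^2/M^4$. Otherwise $m_\gamma=0$. In particular, $\sum_\gamma m_\gamma\ll D$.
\end{lemma}

\begin{proof}
Put $\zeta=-cx/d$. Then
\[
r_\gamma(x)=(n-1)\zeta+\frac n\zeta-(2n-1),\qquad\frac{cx}{cx+d}=\frac\zeta{\zeta-1}.
\]
Consider one of the finitely many double cosets with $|n|\le n_0$. As $n\ne0,1$, the first condition confines $\zeta$ to a compact subset of $\mathbb R^\times$. The second derivative $2n/\zeta^3$ does not vanish there, so $m_\gamma\ll M^{-1/2}$.

If $n<-n_0$, then $r_\gamma>3$ for $\zeta<0$, while $r_\gamma\le(\sqrt{1-n}-\sqrt{-n})^2<\frac13$ for $\zeta>0$. So $m_\gamma=0$.

If $n>n_0$, we need $\zeta>0$, that is, $cd<0$. Write $\zeta=e^{k+\theta}$ with $e^{2k}=n/(n-1)$. Then $r_\gamma(x)=r\in[\frac13,3]$ has the two solutions $\theta=\pm\Theta(r,n)$, where
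\begin{equation}\label{Theta}
\cosh\Theta(r,n)=\frac{r+2n-1}{2\sqrt{n(n-1)}}.
\end{equation}
Here $\Theta\asymp\partial_r\Theta\asymp n^{-1/2}$ and $k\asymp1/n$. Thus $m_\gamma\ll1/(M\sqrt n)$. Also $|\zeta/(\zeta-1)|\asymp\sqrt n$, which forces $n\ll T^2/M^4$. Summing gives $\sum m_\gamma\ll M^{-1/2}+T/M^3\ll D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ms}]
By \eqref{Ig} we have $I_\gamma(\nu,\mu)\ll m_\gamma$ with $r_0=\mu/\nu$. Hence $\|\cP_\nu\|^2\ll1+D\ll1$. Now apply \eqref{bessel} and Lemma \ref{lem:pair}.
\end{proof}

\subsection{Cancellation between crossings}
From here on $\Gamma=\Gamma_\fb$. For $\gamma=[\alpha,\beta]$ we have $\Nm\alpha=1-n$ and $\Nm\beta=-n\Nm\fb$. So $n$ is an integer, and each $n>n_0$ comes from $O(n^\varepsilon)$ double cosets. Divide $[T,2T]$ into $\lceil M\rceil$ equal intervals, which we call \emph{windows}.

\begin{proposition}\label{prop:gram}
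Let $0<\eta\le1/100$ and $M\le T^{2/5-\eta}$. Suppose that $S\subset\mathcal N$ has at most $|S|T^{-3\eta}$ elements in each window. Then, for $|\epsilon_\nu|\le1$,
\[
\Big\|\sum_{\nu\in S}\epsilon_\nu\cP_\nu\Big\|^2\ll|S|+|S|^2DT^{-\eta/3}.
\]
\end{proposition}

\begin{proof}
We use \eqref{gram}. The first term contributes $O(|S|)$. By Lemma \ref{lem:cross}, the double cosets with $|n|\le T^{2-2\eta}/M^4$ contribute
\[
\ll|S|^2(M^{-1/2}+DT^{-\eta})\ll|S|^2DT^{-\eta}.
\]
It remains to treat $cd<0$ and $N<n\le2N$, where $T^{1/3}\le N\ll T^2/M^4$.

On the branch $\theta=\pm\Theta$ of \eqref{Theta}, we have
\[
x=|d/c|e^{k\pm\Theta},\qquad
\gamma x=\frac bd\cdot\frac{1-e^{\theta-k}}{1-e^{\theta+k}}=|b/d|e^{-k\mp\Theta^*},\qquad
\Theta^*=\log\frac{\sinh\frac{\Theta+k}2}{\sinh\frac{\Theta-k}2}.
\]
Both $\Theta$ and $\Theta^*$ are analytic functions of $(r,n^{-1/2})$ near $[\frac13,3]\times\{0\}$, and
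\begin{equation}\label{exp}
\Theta=(r/n)^{1/2}+O(1/n),\qquad\Theta^*=(rn)^{-1/2}+O(1/n).
\end{equation}

In \eqref{Ig}, substitute $Q=\nu(1+X_1/M)$ and $Qr=\mu(1+X_2/M)$. Then $r=\varkappa\mu/\nu$, where $\varkappa=1+O(1/M)$ depends only on $X_1$ and $X_2$. We obtain
\[
I_\gamma(\nu,\mu)=\frac{(|d/c|e^k)^{i\nu}(|b/d|e^{-k})^{-i\mu}}{M\sqrt n}
\sum_\pm\iint\omega(X_1)\omega(X_2)\,\mathcal K_n(\nu,\mu)\,dX_1dX_2,
\]
where
\[
\mathcal K_n(\nu,\mu)=\frac{\sqrt{\nu\mu n}}Q\,\partial_r\Theta\cdot(\omega*\omega)\Big(\frac{M^2\zeta}{Q(\zeta-1)}\Big)e^{\pm i\Phi},
\qquad\Phi=\nu\Theta+\mu\Theta^*.
\]
Fix the sign, $X_1$ and $X_2$. The $S\times S$ matrix $\mathcal K_n$ depends on $\gamma$ only through $n$. Its amplitude is $O(1)$ and has $n$-derivative $O(1/N)$. The remaining factors depending on $\gamma$ separate $\nu$ from $\mu$. So the range under consideration contributes
\begin{equation}\label{op}
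\lle\frac{|S|}{M\sqrt N}\sup_{\pm,X_1,X_2}\sum_{N<n\le2N}\|\mathcal K_n\|_{\rm op}.
\end{equation}

We have
\[
\sum_n\|\mathcal K_n\|_{\rm op}^4\le\sum_{\nu_1,\nu_2,\mu_1,\mu_2\in S}\ \sum_n
\mathcal K_n(\nu_1,\mu_1)\overline{\mathcal K_n(\nu_1,\mu_2)\mathcal K_n(\nu_2,\mu_1)}\,\mathcal K_n(\nu_2,\mu_2).
\]
The phase of the inner sum is $\pm\int_{\nu_2}^{\nu_1}\int_{\mu_2}^{\mu_1}\partial_\nu\partial_\mu\Phi\,d\mu\,d\nu$. By \eqref{exp},
\[
\partial_\nu\partial_\mu\Phi=\frac{\varkappa^{1/2}+\varkappa^{-1/2}}{4\sqrt{\nu\mu n}}+O\Big(\frac1{Tn}\Big),
\]
and by analyticity this expansion may be differentiated in $n$. So Lemma \ref{lem:vdc} applies, when $\nu_1\ne\nu_2$ and $\mu_1\ne\mu_2$, with
\[
Z=\frac{|\nu_1-\nu_2||\mu_1-\mu_2|}{T\sqrt N}\le N^3.
\]

If both differences exceed $T^{1+\eta}/M$, then $Z\gg T^{2\eta}$. After partial summation, the inner sum is then $\ll N^{13/14}+N/Z\ll NT^{-2\eta}$. By the hypothesis on $S$, there are only $O(|S|^4T^{-2\eta})$ other quadruples. Hence
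\[
\sum_n\|\mathcal K_n\|_{\rm op}^4\ll|S|^4NT^{-2\eta}.
\]
By H\"older's inequality, \eqref{op} is $\lle|S|^2T^{-\eta/2}\sqrt N/M\ll|S|^2DT^{-\eta/2}$.
\end{proof}

\section{The contribution of self-intersections}

For a window with left endpoint $\nu_0$, let
\[
\cU=\left\{x>0,\quad|Q-\nu_0|\le2T/M,\quad|u|\le M^{-2}\right\}.
\]
This tube contains the support of $F_\nu$ for every $\nu$ in the window, and $\vol(\Gamma_*\backslash\cU)\asymp D$. Let $m(\sigma)$ be the number of $\gamma\in\Gamma_*\backslash\Gamma$ with $\gamma\sigma\in\cU$. Put
\[
J=2DM^{1/2}\ge2,\qquad\cU^\sharp=\{\sigma\in\cU:m(\sigma)>J\},\qquad\cU^\flat=\cU\setminus\cU^\sharp.
\]
Since $m$ is $\Gamma$-invariant, every $\Psi\in L^2(\Gamma\backslash G)$ satisfies
\begin{equation}\label{flat}
\int_{\Gamma_*\backslash\cU^\flat}|\Psi|^2\le J\|\Psi\|^2.
\end{equation}
By \eqref{act} and Lemma \ref{lem:cross} with $r_0=1$, we have $\int_{\Gamma_*\backslash\cU}(m-1)\ll D\sum_\gamma m_\gamma\ll D^2$. Thus
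\begin{equation}\label{sharp}
\vol(\Gamma_*\backslash\cU^\sharp)\ll DM^{-1/2}.
\end{equation}
We now show that the functions $\phi_v$ do not concentrate on this set.

\begin{proposition}\label{prop:crowd}
We have
\[
\int_{\Gamma_*\backslash\cU^\sharp}\int_{1\le t\le M}\cL(\pi)|\phi_v(\sigma)|^2\,d\phi\,d\sigma\lle DM^{3/2}.
\]
\end{proposition}

\begin{proof}
Let $\sigma\in\cU$ have first coordinate $x\in[1,e^\ell]$, and put
\[
\cJ=\{\sigma\,n(MX_1)\,a(X_2/M)\,\bar n(X_3/M^2):0\le X_j\le1\}.
\]
Haar measure on $\cJ$ is $\asymp M^{-2}dX_1dX_2dX_3$. In the line model with variable $X_0$, the generators of $e^{-iMX_1}n(MX_1)$, $a(X_2/M)$ and $\bar n(X_3/M^2)$ are
\[
-M(\partial+i),\qquad-M^{-1}(X_0\partial+\tfrac12+it),\qquad M^{-2}\big(X_0^2\partial+(1+2it)X_0\big).
\]
For $t\le M$, any product of at most three of them sends $v$ to a vector of norm $O(1)$. Applying $|f(0)|^2\ll\int_0^1(|f|^2+|f'|^2)$ in the three variables in turn gives \eqref{sob} with $Y=M$. We must therefore count the $\gamma$ in Lemma \ref{lem:amp}.

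Attach to $\gamma\in\cR$ the polynomial
\[
\fq(X_0)=cX_0^2+(d-a)X_0-b=(cX_0+d)(X_0-\gamma X_0).
\]
These polynomials form a lattice $\Lambda$ of rank three, on which the discriminant $\fq'^2-2\fq\fq''=(\operatorname{tr}\gamma)^2-4\det\gamma$ is an integer. The element $\gamma$ is determined by $\fq$ and its trace.

Suppose that $\gamma\cJ$ meets $\cJ$ and $\det\gamma\asymp L^2$, where $1\le L\lle M$. Comparing the coordinates of two points of $\cJ$, we find $x_1=x+O(M/T)$ such that
\[
\gamma x_1=x_1+O(M/T),\qquad\gamma'(x_1)=1+O(1/M),\qquad\frac c{cx_1+d}\ll\frac T{M^2}.
\]
It follows that $|cx_1+d|\asymp L$, $\operatorname{tr}\gamma\ll L$ and
\begin{equation}\label{box}
\fq(x)\ll LM/T,\qquad\fq'(x)\ll L/M,\qquad\fq''\ll LT/M^2.
\end{equation}

For $1\le\tau\le M$ define
\[
\|\fq\|_\tau=10\max\Big(\frac{T|\fq(x)|}{\tau M},\,|\fq'(x)|,\,\frac{\tau M|\fq''|}T\Big),\qquad
H(x)=\min_{1\le\tau\le M}\#\{\fq\in\Lambda:\|\fq\|_\tau\le1\}.
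\]
For each $\tau$, the box \eqref{box} is covered by
\[
\ll(1+L/\tau)(1+L/M)(1+L\tau/M)\lle L
\]
balls of radius $\frac12$ in the norm $\|\cdot\|_\tau$. So there are $\lle L^2H(x)$ such $\gamma$, and Lemma \ref{lem:amp} gives
\[
\int_{1\le t\le M}\cL(\pi)|\phi_v(\sigma)|^2d\phi\lle M^2H(x).
\]
In view of \eqref{sharp}, it now suffices to prove
\begin{equation}\label{H}
\int_1^{e^\ell}(H(x)-1)\,dx\lle M^{-1/2}.
\end{equation}

If $\fq\in\Lambda$ and $\|\fq\|_\tau\le2$, then its discriminant has modulus at most $3/25$, and so vanishes. The discriminant has no totally isotropic plane. Hence the lattice points with $\|\fq\|_\tau\le1$ lie on one line.

Suppose $H(x)>1$. For each primitive pair $\pm\fq$, the set of $\tau$ with $\|\fq\|_\tau\le1$ is closed. Finitely many of these sets are nonempty, they are disjoint, and they cover $[1,M]$. So one primitive $\fq$ serves for all $\tau$.

This $\fq$ comes from some $[\alpha,\beta]$ with $\beta\ne0$, since it is nonzero and has discriminant zero. Thus $bc$ is a nonzero integer, and $\fq=c(X_0-x_0)^2$ with $|cx_0|\ge1$. The conditions at $\tau=1$ and $\tau=M$ then give $x_0\ll1$, $1\ll|c|\ll T$ and
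\[
H(x)\ll|c|^{-1}\Big(\frac TM(x-x_0)^2+\frac{M^2}T\Big)^{-1}.
\]
The integral of the right side over $\mathbb R$ is $\pi|c|^{-1}M^{-1/2}$.

Finally, the sum of two such polynomials with distinct roots has discriminant $-4c_1c_2(x_{0,1}-x_{0,2})^2$, a nonzero integer. So those with $|c|\le C$ have $1/(2C)$-separated roots, and there are $O(C)$ of them. Summing over dyadic $C$ proves \eqref{H}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}

For small $R_0$, let $k_0$ be a smooth radial probability density supported in radius $R_0$, obtained by rescaling a fixed bump function. We arrange that $k_0\gg R_0^{-2}$ within radius $R_0/2$. Then $|\nabla k_0|\ll R_0^{-3}$ and $\hat k_0(t)\ll_A(1+R_0|t|)^{-A}$.

\subsection{Proof of Theorem \ref{thm:all}}
Take $R_0=T^{-1/3}$ and $M_1=T^{1/3+\eta}$. We may assume $R\ge2R_0$, since the remaining radii follow from $R=2R_0$ by positivity. Put
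\[
k_\pm=k_0*\mathbf 1_{B_{R\pm R_0}}/\vol(B_{R\pm R_0}).
\]
Then $\vol(B_{R-R_0})k_-\le\mathbf 1_{B_R}\le\vol(B_{R+R_0})k_+$. The formula for the Selberg transform of a ball (see \cite[\S1.4]{HK}) gives $\hat k_\pm(t)\ll(1+R|t|)^{-1}|\hat k_0(t)|$.

Apply Proposition \ref{prop:red} and split the spectrum dyadically. The Cauchy--Schwarz inequality, \eqref{a1} and Proposition \ref{prop:ms} give
\[
\mathcal E_g(w,R)\lle\frac{R_0}R+M_1T^{-1/2}\max_{1\le Y\le M_1}\frac{Y^{1/2}}{1+RY}\ll T^{-1/6+\eta}R^{-1/2}.
\]
Since $\eta>0$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Choose $0<\eta\le1/100$ with $\delta+4\eta\le2/5$, and set
\[
R_0=T^{-\delta-\eta},\qquad M_1=T^{\delta+2\eta}.
\]
Let $\mathcal Z$ be a maximal $1/M_1$-separated subset of the closed $3$-neighbourhood of $\Omega$, so that $|\mathcal Z|\ll M_1^2$. We apply Proposition \ref{prop:red} with $k=k_0$. By \eqref{a1} and Proposition \ref{prop:ms} with $M=T^{1/3}$, any part of the range $|t|\le T^{1/3-\eta}$ contributes $\lle T^{-\eta/2}$. It remains to consider $O(\log T)$ sums
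\[
\mathcal S(z,\nu)=T^{-1/2}\int_{Y/2<t\le Y}\hat k_0(t)a_\phi(z)\beta_\phi^+(\nu)\,d\phi,\qquad T^{1/3-\eta}\le Y\le M_1,
\]
and their mirror images with $\beta^-$.

Fix $\fb$ and $Y$. Put $M=YT^\eta$, so that $T^{1/3}\le M\le T^{2/5-\eta}$, and define
\[
\Psi_z=M^{-1/2}\int_{Y/2<t\le Y}\frac{\hat k_0(t)a_\phi(z)}{\mathcal W(t/M)}\,\phi_v\,d\phi.
\]
This wave packet does not depend on $\nu$, and $\|\Psi_z\|\ll1$ by \eqref{a1}. Lemma \ref{lem:pair}, \eqref{a1} and Proposition \ref{prop:ms} give
\begin{equation}\label{SP}
\mathcal S(z,\nu)=D^{-1/2}\langle\Psi_z,\cP_\nu\rangle+O(M^{7/2}T^{-3/2}),
\end{equation}
and the error is $O(T^{-1/10})$.

Put $V=D^{1/2}T^{-\eta/10}$. Call $(z,\nu)\in\mathcal Z\times\mathcal N$ \emph{bad} if $|\langle\Psi_z,\cP_\nu\rangle|\ge V$. We claim that
\begin{equation}\label{bad}
\#\{\text{bad pairs}\}\ll M_1^2M^{1/2}T^{4\eta}.
\end{equation}
Using the tube of the window that contains $\nu$, write
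\[
\langle\Psi_z,\cP_\nu\rangle=\int_{\Gamma_*\backslash\cU^\sharp}\Psi_z\overline{F_\nu}+\int_{\Gamma_*\backslash\cU^\flat}\Psi_z\overline{F_\nu}
=:I^\sharp(z,\nu)+I^\flat(z,\nu).
\]

We first count the pairs with $|I^\sharp|\ge V/2$. For one window, Bessel's inequality for the $F_\nu$, \eqref{a2} and Proposition \ref{prop:crowd} give
\[
\sum_{z\in\mathcal Z}\sum_\nu|I^\sharp(z,\nu)|^2\ll\int_{\Gamma_*\backslash\cU^\sharp}\sum_{z\in\mathcal Z}|\Psi_z|^2
\lle\frac{M_1^2}{MY}DM^{3/2}=M_1^2DM^{-1/2}T^\eta.
\]
There are $O(M)$ windows. So the number of these pairs is $O(M_1^2M^{1/2}T^{2\eta})$.

Now fix $z$, and let $S$ be the set of $\nu$ for which $(z,\nu)$ is bad and $|I^\flat|\ge V/2$. By Bessel's inequality and \eqref{flat}, each window contains
\[
\ll JV^{-2}\ll M^{1/2}T^{\eta/5}
\]
elements of $S$. Suppose that $|S|\ge M^{1/2}T^{4\eta}$. Then Proposition \ref{prop:gram} applies. For suitable $\epsilon_\nu$ of modulus one, it gives
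\[
|S|^2DT^{-\eta/5}\le\Big|\Big\langle\Psi_z,\sum_{\nu\in S}\epsilon_\nu\cP_\nu\Big\rangle\Big|^2\ll|S|+|S|^2DT^{-\eta/3}.
\]
Hence $|S|\ll D^{-1}T^{\eta/5}\le M^{1/2}T^{\eta/5}$ by \eqref{par}. This is a contradiction for large $T$, and \eqref{bad} follows.

Discard every $\nu$ that occurs in a bad pair for some $\fb$, $Y$ and sign. This removes $O(T^{5\delta/2+10\eta})$ forms. By \eqref{SP} and Proposition \ref{prop:red}, every remaining form satisfies
\begin{equation}\label{net}
(k_0*|g|^2)(z)=\frac1{\vol(X)}+O(T^{-\eta/20})
\end{equation}
for all $z\in\mathcal Z$.

If $z$ lies within distance $2$ of $\Omega$, then $B_{R_0}(z)$ is covered by $O(1)$ balls of radius $R_0/2$ centred on $\mathcal Z$. By \eqref{net} it has mass $O(R_0^2)$, so $|\nabla(k_0*|g|^2)(z)|\ll1/R_0$. Since $1/(R_0M_1)=T^{-\eta}$, the estimate \eqref{net} extends to all $z$ within distance $3/2$ of $\Omega$.

Finally, for $w\in\Omega$ and $T^{-\delta}\le R\le1$, we have
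\[
\int_{B_{R-R_0}(w)}k_0*|g|^2\,d\mu\le\int_{B_R(w)}|g|^2d\mu\le\int_{B_{R+R_0}(w)}k_0*|g|^2\,d\mu
\]
and $R_0/R\le T^{-\eta}$. Thus $\mathcal E_g(w,R)\ll T^{-\eta/20}$. We take $10\eta$ smaller than the given $\varepsilon$ and sum over dyadic $T$. \qed

\section{Proof of Corollary \ref{cor:sup}}

We use the standard passage from local mass to pointwise bounds; compare \cite{Sog}. The mean of $g$ over the circle of radius $r$ about $w$ is $g(w)P_{-1/2+it_g}(\cosh r)$. For $1/t_g\le R\le1$, the Cauchy--Schwarz inequality and the usual asymptotic formula for the Legendre function give
\[
\int_{B_R(w)}|g|^2d\mu\ge2\pi|g(w)|^2\int_0^RP_{-1/2+it_g}(\cosh r)^2\sinh r\,dr\gg\frac R{t_g}|g(w)|^2.
\]
Apply Theorem \ref{thm:main} with $\delta=2/5-\varepsilon$ and $R=t_g^{-\delta}$. Outside a set of $O(T^{1-\varepsilon})$ forms, the left side is $O(R^2)$ for all $w\in\Omega$. Hence $|g(w)|^2\ll Rt_g=t_g^{3/5+\varepsilon}$. \qed

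\end{document}
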